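\documentclass{amsart}
\usepackage{amssymb}

\title{Periodicity and iteration of toric F-blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FB}{FB}

\begin{document}

\begin{abstract}
We prove that the F-blowup sequence of every toric variety, normal or not, is eventually periodic, and that for a toric surface its terms are eventually smooth. Every period occurs for surfaces, in every positive characteristic. We also show that iterating F-blowups does not resolve toric singularities: there is a normal toric hypersurface which reappears as an open subset of each of its F-blowups. Examples exist in dimension at least $7$ in characteristic $p\ge5$, and in dimension at least $11$ in every characteristic.
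\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a perfect field of characteristic $p>0$. Its \emph{$e$-th F-blowup} $\FB_e(X)$, introduced by Yasuda \cite{Y}, is the universal birational flattening of the $e$-iterated Frobenius morphism. For toric varieties there is a version over any field. If $X=\Spec k[A]$ and $l$ is a positive integer, then $\FB_{(l)}(X)$ is the universal birational flattening of the $k[A]$-module $k[(1/l)\cdot A]$. Over a perfect field of characteristic $p$ we have $\FB_{(p^e)}(X)=\FB_e(X)$.

Among the problems raised in \cite[Questions 1.3 and 1.4]{Y} are the following.

\begin{Q}\label{Q}
\begin{enumerate}
\item Are all sufficiently high F-blowups of $X$ smooth?
\item Is $\FB_e(X)$ independent of $e$ for $e\gg0$?
\item Can one resolve $X$ by taking F-blowups repeatedly?
\end{enumerate}
\end{Q}

The main theorem on toric varieties in that paper \cite[Theorem 1.8]{Y} says that the sequence $\FB_{(l)}(X)$ is always dominated by a single blowup of $X$, that it stabilizes when $X$ is normal, and that its limit is the minimal resolution when $X$ is a normal surface. Non-normal toric surfaces with an isolated singularity, and the Whitney umbrella, are also discussed there. Stabilization of $\FB_e(X)$ was later proved for weakly normal toric varieties \cite{Ymono}. Outside the toric setting, high F-blowups resolve F-regular surfaces \cite{H}, while the sequence need not stabilize for a simple elliptic singularity \cite{HSY}.

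Our first result removes the normality hypotheses from Yasuda's theorem. Stabilization has to be replaced with periodicity, and no stronger statement is possible.

\begin{thm}\label{intro-sequence}
Let $X$ be a toric variety, not necessarily normal.
\begin{enumerate}
\item (Theorem \ref{thm-periodic}) The sequence $(\FB_{(l)}(X))_{l\ge1}$ is eventually periodic. In positive characteristic, so is $(\FB_e(X))_{e\ge0}$.
\item (Theorem \ref{thm-surface}) If $\dim X=2$, then $\FB_{(l)}(X)$ is smooth for $l\gg0$.
\item (Theorem \ref{thm-period}) For every prime $p$ and every $r\ge2$, there is a toric surface in characteristic $p$ whose F-blowup sequence has least eventual period $r$. In particular this sequence does not stabilize.
\end{enumerate}
\end{thm}

The dimensions here are optimal. High F-blowups of a curve equal its normalization \cite[Theorem 1.6]{Y}, and those of a normal toric threefold can be singular, by \cite[Theorem 1.9]{Y} and \cite{Ked}.

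The third part of Question \ref{Q} is known to have an affirmative answer for curves \cite{Y}, for rational surface singularities \cite{HSY}, and for three-dimensional $\mathbb Q$-factorial canonical toric singularities \cite{Kai}. Our second result is that the answer is negative in general, even for normal toric hypersurfaces.

\begin{thm}[Theorem \ref{thm-iteration}]\label{intro-iteration}
Over any field, $\FB_{(l)}(X)$ has an open subvariety isomorphic to $X$ in each of the following cases:
\begin{enumerate}
\item $X=\{xy=z_0^3z_1z_2z_3z_4z_5\}\subset\AA^8$ and $l\ge4$;
\item $X=\{xy=z_1z_2\cdots z_{10}\}\subset\AA^{12}$ and $l\ge2$.
\end{enumerate}
Consequently, if $p\ge5$ and $d\ge7$, or if $p$ is any prime and $d\ge11$, then there is a $d$-dimensional normal toric variety $X$ in characteristic $p$ such that
\[
\FB_{e_n}(\cdots\FB_{e_2}(\FB_{e_1}(X))\cdots)
\]
is singular for all $n$ and all $e_1,\dots,e_n$. This remains true if normalizations are inserted at any of the steps.
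\end{thm}

The same failure occurs for a tame abelian quotient singularity (Corollary \ref{cor-quotient}).

\begin{rem}
The idea of looking for a toric chart isomorphic to the original variety comes from the counterexamples of Castillo, Duarte, Leyton-\'Alvarez and Liendo for Nash blowups \cite{CDLL}. Here one chart has to work for all the values of $l$ at once.

We do not determine the least dimension in which iteration fails for toric varieties. Dimensions $3$ to $6$ are left open, and so are dimensions $7$ to $10$ if the steps $l=2,3$ are allowed.
\end{rem}

Section \ref{sec-basic} expresses toric F-blowups as blowups of monomial ideals. Theorem \ref{intro-sequence} is proved in Section \ref{sec-sequence}. Theorem \ref{intro-iteration} is proved in Section \ref{sec-iteration}, which does not depend on Section \ref{sec-sequence}.

\subsection*{Convention}
The base field $k$ is arbitrary, except that it is perfect of characteristic $p>0$ whenever we write $\FB_e$. We denote by $M$ a lattice and by $A\subset M$ a finitely generated submonoid generating $M$ as a group. The monomial with exponent $m\in M$ is $\chi^m$. A \emph{toric variety} is covered by finitely many invariant open subsets $\Spec k[A]$. Two blowups of $X$ are identified if the natural birational map between them is an isomorphism.

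\section{Basic properties}\label{sec-basic}

\subsection{F-blowups and monomial ideals}

Let $X=\Spec k[A]$. For $l\ge1$ and $u\in M$, put
\[
P_{l,u}:=\{m\in M\mid u+lm\in A\}.
\]
This set is stable under adding elements of $A$. We identify it with the fractional ideal spanned by the corresponding monomials. Changing $u$ modulo $lM$ translates $P_{l,u}$, which does not affect its blowup.

\begin{lem}\label{lem-ideals}
$\FB_{(l)}(X)$ is the blowup of the product of the fractional ideals $P_{l,u}$, where $u$ runs over representatives of $M/lM$.
\end{lem}

\begin{proof}
Sorting exponents by their classes modulo $M$ gives the standard decomposition $k[(1/l)\cdot A]\cong\bigoplus_uP_{l,u}$ (compare \cite{T}). On a blowup $Z$ of $X$, the pull-back of $P_{l,u}$ modulo torsion is $P_{l,u}\cO_Z$. The direct sum of these fractional ideals is locally free if and only if each is invertible, that is, if and only if their product is invertible.
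\end{proof}

The operation $\FB_{(l)}$ commutes with open immersions and with products \cite[\S3.1]{Y}. Moreover every $\Spec k[A]$ is an open subset of some $\Spec k[A']$ such that $A'$ has no nonzero units \cite[\S3.1.1]{Y}. So from now on we assume that $A$ has no nonzero units.

\subsection{Membership in a non-normal monoid}

Let $v_1,\dots,v_n\colon M\to\ZZ$ be the primitive inner normals to the facets of the cone spanned by $A$. The normalization $\tilde X$ of $X$ corresponds to
\[
\bar A:=\{m\in M\mid v_i(m)\ge0\text{ for all }i\}.
\]

\begin{lem}\label{lem-member}
There are an integer $N>0$ and finitely many elements $g_t\in A$ with the following property. An element $m\in M$ lies in $A$ if and only if, for some $t$,
\[
m\equiv g_t \bmod NM\quad\text{and}\quad v_i(m)\ge v_i(g_t)\text{ for all }i.
\]
\end{lem}

\begin{proof}
The monoid $\bar A$ is finitely generated, and each of its elements has a positive multiple in $A$. Hence $N\bar A\subset A$ for some $N>0$. The ring $k[\bar A]$ is a finite module over the Noetherian ring $k[N\bar A]$, so its submodule $k[A]$ is generated by finitely many monomials $\chi^{g_t}$. This means that $A=\bigcup_t(g_t+N\bar A)$.
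\end{proof}

\section{The F-blowup sequence of a toric variety}\label{sec-sequence}

\subsection{Periodicity}

Only finitely many modules occur as indecomposable Frobenius summands of a monoid algebra; see Shibuta \cite{S}. We need to know in addition for which $l$ a given summand occurs.

\begin{thm}\label{thm-periodic}
For every toric variety $X$ there is an integer $D>0$ such that $\FB_{(l+D)}(X)=\FB_{(l)}(X)$ for $l\gg0$. In characteristic $p$, the sequence $\FB_e(X)$ is eventually periodic.
\end{thm}

\begin{proof}
We may assume that $X=\Spec k[A]$ and $M=\ZZ^d$. Consider the pairs $(u,l)\in M\times\ZZ$ with
\begin{equation}\label{eq-box}
l\ge1,\qquad 0\le u_j\le l-1\quad(1\le j\le d).
\end{equation}
With the notation of Lemma \ref{lem-member}, define the \emph{type} of $(u,l)$ to be its class modulo $N(M\times\ZZ)$ together with the integers
\[
c_{i,t}:=\lceil v_i(g_t-u)/l\rceil .
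\]
These integers are bounded by \eqref{eq-box}, so there are finitely many types. The type determines $P_{l,u}$, because
\[
P_{l,u}=\bigcup_t\{m\in M\mid u+lm\equiv g_t\bmod NM,\ v_i(m)\ge c_{i,t}\text{ for all }i\}.
\]

The pairs of a given type are the points of one coset of $N(M\times\ZZ)$ in the rational polyhedron defined by \eqref{eq-box} and
\[
l(c_{i,t}-1)+1\le v_i(g_t-u)\le lc_{i,t}.
\]
By Gordan's lemma, they form a finite union of translates of a monoid, namely the monoid of points of $N(M\times\ZZ)$ in the recession cone. Thus the set of $l$ for which the type occurs is a finite union of translates of a submonoid of $\ZZ_{\ge0}$. Such a set is eventually periodic.

It follows that the set of fractional ideals $\{P_{l,u}\mid 0\le u_j<l\}$ is an eventually periodic function of $l$. The blowup of a product of ideals depends only on the set of its factors, so Lemma \ref{lem-ideals} gives the first assertion. The second follows because $p^e$ is eventually periodic modulo $D$.
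\end{proof}

\subsection{An arbitrary two-dimensional toric singularity}

Let $X=\Spec k[A]$ be a surface. For $i=1,2$, let $f_i\in\bar A$ be the primitive vector with $v_i(f_i)=0$. Define $n_i>0$ by the condition that $A\cap\ZZ f_i$ generates the group $n_i\ZZ f_i$, and put
\[
n_i(l):=n_i/\gcd(n_i,l).
\]
Let $Y$ be the minimal resolution of $\tilde X$, and let
\[
v_1=w_0,\ w_1,\ \dots,\ w_s,\ w_{s+1}=v_2
\]
be the primitive generators of the rays of its fan, in order. Thus $s=0$ exactly when $\tilde X$ is smooth.

\begin{thm}\label{thm-surface}
For $l\gg0$, $\FB_{(l)}(X)$ is the smooth toric surface whose fan is obtained from that of $Y$ by adding the rays through
\[
w_1+jw_0\quad(1\le j\le c_1),\qquad w_s+jw_{s+1}\quad(1\le j\le c_2),
\]
for some $c_i\in\{n_i(l)-1,\,n_i(l)\}$. If $\tilde X$ is singular, then $c_i=n_i(l)-1$.
\end{thm}

We first record two consequences of Lemma \ref{lem-member}. Let $K$ be a positive integer bounding all the $v_i(g_t)$.

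\begin{lem}\label{lem-rows}
\begin{enumerate}
\item If $v_1(m),v_2(m)\ge K$, then $m\in A$.
\item If $v_2(m)\ge K$, then $m\in A$ if and only if $m+n_1f_1\in A$. The same holds with the indices $1$ and $2$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ generates $M$, it maps onto the finite group $M/NM$. So every class contains some $g_t$, which proves (1).

For (2), whether $m+jf_1$ lies in $A$, for $j\ge0$, depends only on $j\bmod N$. The set of residues for which it does is stable under adding the image of $A\cap\ZZ f_1$ in $\ZZ/N\ZZ$. This image is a subgroup, and it contains $n_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Given $u\in M$, write $v_i(u)=l\alpha_i+r_i$ with $0\le r_i<l$, and put $h_i:=v_i+\alpha_i$ and $P:=P_{l,u}$. Then $v_i(u+lm)=lh_i(m)+r_i$. For $l\ge K$ we therefore have
\[
\{h_1\ge1,\ h_2\ge1\}\subset P\subset\{h_1\ge0,\ h_2\ge0\},
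\]
where braces denote sets of lattice points. The second inclusion is an equality if $r_1,r_2\ge K$.

\emph{Step 1: reduction to $Y$.}
The image of $(v_1,v_2)\colon M\to\ZZ^2$ has finite index. Hence for $l\gg0$ every pair $(\alpha_1,\alpha_2)$ arises from some $u$ with $r_1,r_2\ge K$. Thus all the monomial divisorial ideals $\{v_1\ge-\alpha_1,\ v_2\ge-\alpha_2\}$ of $\tilde X$ become invertible on $\FB_{(l)}(X)$.

One of them is $k[\bar A]$. An invertible fractional ideal which is a sheaf of rings is trivial, so $\FB_{(l)}(X)$ dominates $\tilde X$. By Lemma \ref{lem-ideals} applied to $\bar A$, the simultaneous blowup of these ideals on $\tilde X$ is $\FB_{(l)}(\tilde X)$. For $l\gg0$ this is $Y$, by \cite[Theorem 1.8(3)]{Y}. Hence $\FB_{(l)}(X)$ is the blowup of $Y$ along the product of the $P_{l,u}\cO_Y$.

Let $f=f_1$ and $g$ be the basis of $M$ with $w_0(f)=w_1(g)=0$ and $w_1(f)=w_0(g)=1$. The first chart of $Y$ is $U=\Spec k[x,y]$, where $x=\chi^f$ and $y=\chi^g$. The relations $w_{j-1}+w_{j+1}=b_jw_j$ with $b_j\ge2$ give, by induction,
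\begin{equation}\label{eq-convex}
w_j(f)>0,\quad w_j(g)\le0,\quad w_j(f+g)\ge1\qquad(1\le j\le s+1),
\end{equation}
and $w_j(g)<0$ for $j\ge2$.

\emph{Step 2: the boundary rows of $P$.}
The lattice points with $h_1=0$ and $h_2\ge0$ form a progression $m_1+af_1$, $a\ge0$. Let $a_1$ be the least $a$ for which this point lies in $P$, or $\infty$ if there is none. Define $m_2$ and $a_2$ symmetrically.

By Lemma \ref{lem-rows}(2), on the part of the progression where $h_2\ge1$, membership in $P$ is periodic in $a$ with period $n_1(l)$. So if $a_1$ is finite, then
\begin{equation}\label{eq-a}
a_1\le n_1(l),\quad\text{with equality only if }h_2(m_1)=0.
\end{equation}
The symmetric statement holds for $a_2$.

\emph{Step 3: the ideals $P\cO_Y$ when $s\ge1$.}
Put $\epsilon_i=0$ if $a_i=0$ and $\epsilon_i=1$ otherwise, and let $Q:=\{h_1\ge\epsilon_1,\ h_2\ge\epsilon_2\}$. Over $\bar A$, the set $P$ generates the same module as $Q$ together with the points $p_i:=m_i+a_if_i$ for which $0<a_i<\infty$. The ideal $Q\cO_Y$ is invertible by Step 1.

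Suppose that $0<a_1<\infty$. Let $q$ be the point of $Q$ with $h_1=1$ and least $h_2$. Since $v_2(g)<0$, the monomial $\chi^q$ generates $Q\cO_U$. By \eqref{eq-convex},
\[
h_2(m_1+g-f)<0,\qquad h_2(m_1+g+f)\ge1 .
\]
So $q$ is $m_1+g$ or $m_1+g+f$, and it is the latter if $h_2(m_1)=0$. With \eqref{eq-a} we obtain
\[
p_1-q=bf-g,\qquad 0\le b\le n_1(l)-1.
\]
Every $w_j$ with $j\ge1$ is non-negative on this vector. Hence the generator $p_1$ is redundant on all the maximal charts of $Y$ other than $U$.

Symmetrically, $p_2$ is redundant except on the last chart, which differs from $U$. Thus, up to an invertible factor, $P\cO_Y$ equals $(x^b,y)$ on $U$ for some $0\le b\le n_1(l)-1$. It has the analogous form on the last chart and is invertible on the remaining ones.

\emph{Step 4: the ideals $P\cO_Y$ when $s=0$.}
Now $Y=U$, $g=f_2$ and $m_1=m_2$. If this point lies in $P$, then $P\cO_Y$ is principal. Otherwise, with the convention $x^\infty=y^\infty=0$, it is a monomial multiple of
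\begin{equation}\label{eq-factor}
(x^{a_1},xy,y^{a_2})=
\begin{cases}
(x^{a_1},y)&(a_2=1),\\
(x,y^{a_2})&(a_1=1),\\
(x^{a_1-1},y)(x,y^{a_2-1})&(a_1,a_2\ge2).
\end{cases}
\end{equation}
So each non-principal factor is either $(x^b,y)$ with $1\le b\le n_1(l)$, or $(x,y^b)$ with $1\le b\le n_2(l)$.

\emph{Step 5: no exponent is skipped.}
Let $s$ be arbitrary and $1\le b\le n_1(l)-1$. Choose $t$ with $-n_1\le t\le-1$ and $t+l(b+1)\equiv0\bmod n_1$, and take $u=tf$. For $l\gg0$ we have $\alpha_1=r_1=0$, $\alpha_2=-1$ and $r_2\ge K$. By Lemma \ref{lem-rows},
\[
P=\{v_1\ge1,\ v_2\ge1\}\cup\{af\mid a\ge1,\ a\equiv b+1\bmod n_1(l)\}.
\]
By \eqref{eq-convex} the first set generates $(xy)$ on $U$. Hence $P\cO_U=x\cdot(x^b,y)$.

We conclude that the centers of the form $(x^b,y)$ may be taken to be those with $1\le b\le c_1$, where $c_1$ is as in the statement. The same holds at the other end of the fan, and there are no other centers. Blowing up $(x,y),(x^2,y),\dots,(x^{c_1},y)$ in turn amounts to $c_1$ blowups of reduced torus-fixed points, which insert the rays through $w_1+bw_0$. When $s=0$, the two chains of blowups can share only their first member. This proves the theorem.
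\end{proof}

\subsection{A sequence which does not stabilize}

The numbers $n_i(p^e)$ are eventually constant. So by Theorem \ref{thm-surface}, the sequence $\FB_e(X)$ of an affine toric surface can fail to stabilize only if $\tilde X$ is smooth.

Fix $n\ge3$ and let $A\subset\ZZ_{\ge0}^2$ be the union of the five sets
\begin{gather*}
\{(i,j)\mid i,j\ge2\},\qquad \{(ni,0)\mid i\ge0\},\qquad\{(0,nj)\mid j\ge0\},\\
\{(1+ni,1)\mid i\ge1\},\qquad\{(1,2+nj)\mid j\ge0\}.
\end{gather*}
The second and fourth sets are stable under adding $(n,0)$, and the third and fifth under adding $(0,n)$. Every other sum of two nonzero elements lies in the first set. Hence $A$ is a monoid. It generates $\ZZ^2$, and it is finitely generated because $k[A]$ is a $k[x^n,y^n]$-submodule of $k[x,y]$. Put $X:=\Spec k[A]$.

\begin{thm}\label{thm-period}
For $l\gg0$ prime to $n$, the surface $\FB_{(l)}(X)$ contains exactly $2n-2$ complete curves if $l\equiv1\bmod n$, and exactly $2n-3$ otherwise. In particular, if $n=p^r-1$ with $r\ge2$, then $\FB_e(X)$ has least eventual period $r$.
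\end{thm}

\begin{proof}
Here $f_1=(1,0)$, $f_2=(0,1)$ and $n_1(l)=n_2(l)=n$. Take $u$ in $[0,l-1]^2$, so that $m_1=m_2=0$. By \eqref{eq-factor}, we have $c_1=n$ if and only if some $u$ has $(a_1,a_2)=(n,1)$.

Suppose that $a_1=n$. Then $u+(l,0)\notin A$, so the second coordinate of $u$ is $0$ or $1$. Moreover $u\notin A$ and $u+(nl,0)\in A$, which forces $u=(1,1)$. This $u$ does have $a_1=n$. It has $a_2=1$ exactly when $(1,1+l)\in A$, that is, when $l\equiv1\bmod n$.

Similarly, $a_2=n$ would require a point $u\notin A$ with first coordinate $0$ or $1$ and with $u+(0,nl)\in A$. There is no such point, so $c_2=n-1$. The number of complete curves is $c_1+c_2-1$, which proves the first assertion. The second follows because $p$ has order $r$ modulo $p^r-1$.
\end{proof}

\section{Iterated F-blowups}\label{sec-iteration}

\subsection{The hypersurfaces $xy=z^a$}

Let $a=(a_i)$ be a finite family of positive integers, and let $X_a$ be the hypersurface $xy=\prod_iz_i^{a_i}$. In this section we write monomials additively. Thus $M$ has a basis consisting of $x$ and the $z_i$, we put $y:=\sum a_iz_i-x$, and $A$ is generated by $x$, $y$ and the $z_i$. Explicitly,
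\begin{equation}\label{eq-A}
A=\Bigl\{jx+\sum c_iz_i\Bigm| c_i\ge0,\ c_i+ja_i\ge0\text{ for all }i\Bigr\}.
\end{equation}
In particular $X_a=\Spec k[A]$ is normal.

Write $m\ge m'$ if $m-m'\in A$, and call $m$ \emph{signed} if $m\ge0$ or $m\le0$. Put
\[
B_a:=\Bigl\{\sum c_iz_i\in M\Bigm| 0\le c_i\le a_i\Bigr\},
\]
and let $Y_a$ be the blowup of $X_a$ along the product of the ideals $(\chi^x,\chi^c)$, $c\in B_a$.

Frobenius push-forwards of such hypersurfaces have been studied by means of matrix factorizations; see \cite{Al}. The following direct computation is all that we need.

\begin{lem}\label{lem-hyper}
We have $\FB_{(l)}(X_a)=Y_a$ if $a=(1,\dots,1)$ and $l\ge2$, or if $a=(3,1,\dots,1)$ and $l\ge4$.
\end{lem}

\begin{proof}
Let $u=tx+\sum u_iz_i$ with $0\le t,u_i<l$, and put $b_i:=\lfloor(u_i+ta_i)/l\rfloor$. Then $0\le b_i\le a_i$, and \eqref{eq-A} gives
\[
P_{l,u}=\Bigl\{jx+\sum c_iz_i\Bigm|c_i\ge0,\ c_i+ja_i\ge-b_i\Bigr\}.
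\]
Separating the cases $j\ge0$ and $j\le-1$, we see that this module is generated by $0$ and $c-x$, where $c=\sum(a_i-b_i)z_i\in B_a$. So it is a monomial multiple of $(\chi^x,\chi^c)$.

It remains to see that every $c\in B_a$ occurs. Let $1\le t\le l-1$. If $a_i=1$, then $u_i=0$ gives $b_i=0$ and $u_i=l-1$ gives $b_i=1$, whatever $t$ is. If $a_i=3$ and $l\ge4$, then as $t$ and $u_i$ vary, $u_i+3t$ takes every value from $3$ to $4l-4$. Hence $b_i$ takes each of the values $0,1,2,3$. Now apply Lemma \ref{lem-ideals}.
\end{proof}

\begin{lem}\label{lem-criterion}
Suppose that a homomorphism $\phi\colon M\to M$ has the following properties.
\begin{enumerate}
\item[(a)] $\phi(A)\subset A$.
\item[(b)] $\phi(x-c)$ is signed for every $c\in B_a$.
\item[(c)] Each of $x$, $y$ and the $z_i$ is of the form $\pm\phi(x-c)$ with $c\in B_a$.
\end{enumerate}
Then $Y_a$ has an open subvariety isomorphic to $X_a$.
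\end{lem}

\begin{proof}
By (c), $\phi$ is surjective, hence bijective. By (b), we can choose signs $\epsilon_c$ with $\epsilon_c\phi(x-c)\in A$. Let $A'$ be the monoid generated by $A$ and the elements $\epsilon_c(x-c)$. Then $\Spec k[A']$ is a standard affine chart of $Y_a$: it is the chart on which $(\chi^x,\chi^c)$ is generated by $\chi^c$ if $\epsilon_c=1$, and by $\chi^x$ if $\epsilon_c=-1$. We have $\phi(A')\subset A$ by (a), and equality holds by (c). Thus $A'\cong A$.
\end{proof}

In both examples below we put $o:=x+y=\sum a_iz_i$.

\subsection{An example of dimension seven}

\begin{prop}\label{prop-seven}
For $a=(a_0,\dots,a_5)=(3,1,1,1,1,1)$, there is a homomorphism $\phi$ as in Lemma \ref{lem-criterion}.
\end{prop}

\begin{proof}
Here $o=3z_0+z_1+\dots+z_5$. Define $\phi$ on the basis by
\begin{align*}
\phi(z_0)&=o, & \phi(z_i)&=2o-z_0-z_i\quad(i=1,2),\\
\phi(x)&=5o-z_0-z_1-z_2, & \phi(z_i)&=o+z_0+z_i\quad(i=3,4),\\
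\phi(z_5)&=\phi(x)-x.
\end{align*}
All these elements are $\ge o$. Also $\phi(y)=3o+\sum_{i=1}^4\phi(z_i)-x\ge0$. This proves (a).

Condition (c) follows from the identities
\begin{align*}
\phi(x-z_5)&=x, & \phi(x-z_0-z_5)&=-y,\\
\phi(x-z_0-z_1-z_2)&=z_0, & \phi(x-2z_0-z_3-z_4)&=z_5,\\
\phi(x-3z_0-z_2)&=-z_1, & \phi(x-3z_0-z_1)&=-z_2,\\
\phi(x-z_1-z_2-z_3)&=-z_3, & \phi(x-z_1-z_2-z_4)&=-z_4.
\end{align*}

To prove (b), let $c=\sum c_iz_i\in B_a$. Suppose first that $c_5=1$. Then $\phi(x-c)=x-\phi(c-z_5)$. This equals $x$ if $c=z_5$, and otherwise it is $\le x-o=-y$.

Suppose next that $c_5=0$. Put
\[
J:=\{i\in\{1,2\}\mid c_i=0\}\cup\{i\in\{3,4\}\mid c_i=1\}.
\]
The definition of $\phi$ gives
\[
\phi(x-c)\equiv z_0-\sum_{i\in J}(z_0+z_i)\pmod{\ZZ o}.
\]
So $\phi(x-c)=\nu o-g$ for some $\nu\in\ZZ$, where $g=o-z_0$ if $J$ is empty, and $g=(|J|-1)z_0+\sum_{i\in J}z_i$ otherwise. Since $|J|\le4$, we have $0\le g\le o$ in both cases. Hence $\phi(x-c)\ge0$ if $\nu\ge1$, and $\phi(x-c)\le0$ if $\nu\le0$.
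\end{proof}

\subsection{An example of dimension eleven}

To include $l=2$ and $l=3$, we give an example in which all the exponents equal one.

\begin{prop}\label{prop-eleven}
For $a=(1,\dots,1)$ with ten entries, there is a homomorphism $\phi$ as in Lemma \ref{lem-criterion}.
\end{prop}

\begin{proof}
Name the ten variables $z_j^+,z_j^-$ $(1\le j\le5)$. Put
\begin{align*}
s_j&:=z_j^++z_j^-, & \rho_j&:=o+z_j^+-z_j^-\qquad(1\le j\le4),\\
s_5&:=z_5^+-z_5^-, & \rho_5&:=x-y.
\end{align*}
By \eqref{eq-A}, the monoid $A$ is cut out by twenty facet normals $v$. Each takes the value $1$ on one of $x,y$ and on one of the $z_j^\pm$, and vanishes on the other ten generators. In particular $v(o)=1$, one of the $v(s_j)$ is $\pm1$, and the other four vanish.

The following matrices are inverse to each other:
\[
C=\begin{pmatrix}
0&1&-1&1&-1\\
-1&0&1&-1&1\\
1&-1&0&1&-1\\
1&-1&-1&0&1\\
1&1&1&-1&-1
\end{pmatrix},\qquad
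W=\begin{pmatrix}
3&4&2&2&1\\
4&5&2&2&1\\
4&6&3&2&1\\
6&8&4&3&1\\
5&7&3&3&1
\end{pmatrix}.
\]
Put $\omega_i:=\sum_jW_{ij}\rho_j$. For a row vector $n\in\{0,\pm1\}^5$, put $\omega(n):=\sum n_i\omega_i$. If $C_j$ denotes the $j$-th row of $C$, then $\omega(C_j)=\rho_j$.

\begin{claim}\label{claim}
Suppose that $n\ne0,\pm C_1,\dots,\pm C_5$. Then the twenty integers $v(\omega(n))$ are nonzero, and all have the sign of
\[
\lambda:=11n_1+13n_2+15n_3+21n_4+18n_5 .
\]
\end{claim}

\begin{proof}[Proof of the claim]
Put $\kappa:=nW$. Then $\omega(n)=\sum\kappa_j\rho_j$ and $\lambda=\kappa_1+\dots+\kappa_4$. Each $v(\omega(n))$ is of the form $\lambda\pm\kappa_5$ or $\lambda\pm\kappa_j\pm\kappa_5$ with $j\le4$. So it suffices to show that
\begin{equation}\label{eq-dominant}
|\lambda|>\max_{j\le4}|\kappa_j|+|\kappa_5|.
\end{equation}
From the columns of $W$ we get
\begin{align*}
7\kappa_1-2\lambda&=-n_1+2n_2-2n_3-n_5,\\
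5\kappa_2-2\lambda&=-2n_1-n_2-2n_4-n_5,\\
11\kappa_3-2\lambda&=-4n_2+3n_3+2n_4-3n_5,\\
7\kappa_4-\lambda&=3n_1+n_2-n_3+3n_5,\\
15\kappa_5-\lambda&=4n_1+2n_2-6n_4-3n_5.
\end{align*}
Hence $|\kappa_j|\le(2|\lambda|+6)/5$ for $j\le4$, and $|\kappa_5|\le(|\lambda|+15)/15$. The right side of \eqref{eq-dominant} is therefore at most $(7|\lambda|+33)/15$. This settles the case $|\lambda|\ge5$.

Up to sign, the nonzero triples $(n_1,n_2,n_3)$ give to $11n_1+13n_2+15n_3$ the values
\[
2,\ 2,\ 4,\ 9,\ 11,\ 13,\ 13,\ 15,\ 17,\ 24,\ 26,\ 28,\ 39,
\]
and the nonzero pairs $(n_4,n_5)$ give to $21n_4+18n_5$ the values $3,18,21,39$. Comparing the two lists, we find twelve nonzero vectors $n$, up to sign, with $|\lambda|\le4$. They are the five rows of $C$ and the following seven.
\[
\begin{array}{c|c|c}
n&\kappa&\lambda\\ \hline
(-1,1,0,0,0)&(1,1,0,0,0)&2\\
(0,-1,1,0,0)&(0,1,1,0,0)&2\\
(0,0,0,1,-1)&(1,1,1,0,0)&3\\
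(0,0,-1,0,1)&(1,1,0,1,0)&3\\
(1,1,0,-1,0)&(1,1,0,1,1)&3\\
(-1,0,1,0,0)&(1,2,1,0,0)&4\\
(1,-1,-1,1,0)&(1,1,1,1,0)&4
\end{array}
\]
Each of these seven satisfies \eqref{eq-dominant}.
\end{proof}

Modulo $2M$ we have $\rho_j\equiv o+s_j$ for $j\le4$, and $\rho_5\equiv o\equiv s_1+\dots+s_5$. Reading $W$ modulo $2$, we obtain $\omega_j\equiv s_j$ for all $j$. So we can define $\phi\colon M\to M$ by
\[
\phi(z_j^\pm):=\tfrac12(\omega_j\pm s_j),\qquad \phi(x):=\tfrac12\Bigl(\sum_j\omega_j+o\Bigr).
\]
Then $\phi(y)=\frac12(\sum_j\omega_j-o)$. By the claim, $v(\omega_j)\ge1$ for every facet normal $v$, and (a) follows.

The elements $\pm\phi(x-c)$, $c\in B_a$, are exactly the half-sums
\begin{equation}\label{eq-half}
m=\tfrac12\Bigl(\pm o+\sum_j\bigl(\pm\phi(z_j^+)\pm\phi(z_j^-)\bigr)\Bigr)
=\tfrac12\Bigl(\pm o+\omega(n)+\sum_{j:\,n_j=0}\pm s_j\Bigr),
\end{equation}
where $n\in\{0,\pm1\}^5$ and the signs are arbitrary. Replacing $m$ with $-m$ if necessary, we have four cases.
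\begin{enumerate}
\item If $n$ is as in the claim and $\lambda>0$, then $2v(m)\ge-1+1-1=-1$ for every $v$. Since $v(m)$ is an integer, $m\ge0$.
\item If $n=0$, we may take the sign of $o$ to be $+$. Then $2v(m)\ge1-1=0$, so $m\ge0$. This case includes $\frac12(o-s_1-\dots-s_4\pm s_5)=z_5^\pm$.
\item If $n=C_j$ with $j\le4$, then $m$ takes the values $z_j^+$, $-z_j^-$, $o+z_j^+$ and $o-z_j^-$.
\item If $n=C_5$, then $m$ takes the values $x$ and $-y$.
\end{enumerate}
All these elements are signed, and every generator of $A$ appears among them up to sign. This proves (b) and (c).
\end{proof}

\subsection{The failure of iteration}

\begin{thm}\label{thm-iteration}
Let $d\ge7$ and $l_0=4$, or let $d\ge11$ and $l_0=2$. There is a singular normal affine toric hypersurface $X$ of dimension $d$ such that $\FB_{(l)}(X)$ has an open subvariety isomorphic to $X$ for every $l\ge l_0$. No finite sequence of normalizations and operations $\FB_{(l)}$ with $l\ge l_0$ makes $X$ smooth.
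\end{thm}

\begin{proof}
For $(d,l_0)=(7,4)$ and $(11,2)$, the first assertion follows from Lemmas \ref{lem-hyper} and \ref{lem-criterion} and Propositions \ref{prop-seven} and \ref{prop-eleven}. For larger $d$, take the product with an affine space.

The open subvarieties obtained are torus-invariant, and the isomorphisms are toric. Suppose that a toric variety $Z$ has such an open copy of $X$. Then so does its normalization, since $X$ is normal. So does $\FB_{(l)}(Z)$ for $l\ge l_0$, since it contains $\FB_{(l)}(X)$ as an invariant open subvariety. The second assertion follows by induction.
\end{proof}

Since $\FB_0$ is the identity, and $p^e\ge4$ for $p\ge5$ and $e\ge1$, this also proves Theorem \ref{intro-iteration}.

\begin{cor}\label{cor-quotient}
Suppose that $k$ has odd characteristic. Let $G\cong(\ZZ/2\ZZ)^{10}$ be the group of diagonal matrices in $SL(11,k)$ with diagonal entries $\pm1$. Then no finite sequence of F-blowups and normalizations makes $\AA^{11}/G$ smooth.
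\end{cor}

\begin{proof}
After halving exponents, the quotient is the toric variety of the monoid $A_1=M_1\cap\RR_{\ge0}^{11}$, where $M_1=\ZZ^{11}+\ZZ\cdot(\frac12,\dots,\frac12)$. The module $P_{l,u}$ consists of the $m\in M_1$ with $m_i\ge-u_i/l$ for all $i$. It is generated by its coordinatewise least elements in the two cosets of $\ZZ^{11}$. These differ by a vector $\delta=(\pm\frac12,\dots,\pm\frac12)$. For $l\ge2$ every such $\delta$ occurs, as one sees by taking $u_i\in\{0,l-1\}$. Hence $\FB_{(l)}(\AA^{11}/G)$ is the blowup of the product of all the fractional ideals $(1,\chi^\delta)$.

With the notation of Proposition \ref{prop-eleven}, send the standard basis of $\ZZ^{11}$ to $o$ and the ten elements $\phi(z_j^\pm)$. This extends to a homomorphism $M_1\to M$ which maps $A_1$ into $A$ and maps the vectors $\delta$ onto the half-sums \eqref{eq-half}. The proof of Lemma \ref{lem-criterion} now gives a chart of $\FB_{(l)}(\AA^{11}/G)$ isomorphic to $\{xy=z_1\cdots z_{10}\}$. As in Theorem \ref{thm-iteration}, a copy of this hypersurface persists through all later steps.
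\end{proof}

\end{document}
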